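\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Exact constants for analytic and co-analytic projections]
{Exact constants for analytic and co-analytic projections and the failure of the Hollenbeck--Verbitsky conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $P_+$ and $P_-$ the analytic and co-analytic projections on the unit circle, and by $C_{s,p}$ the best constant in $\|(|P_+f|^s+|P_-f|^s)^{1/s}\|_p\le C_{s,p}\|f\|_p$. We determine $C_{s,p}$ for all $1<p<\infty$ and $s>0$, as the value of an explicit minimax problem in three real variables. The conjecture of Hollenbeck and Verbitsky on these constants, known to hold for $p\le\frac43$ and $p\ge2$, turns out to be false for every $\frac43<p<2$. We also evaluate the minimax for $1<p\le\frac43$ and all $s$, and for $\frac43<p<2$ and large $s$. The same method gives the best constants in the reverse inequality.
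\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf U$ be the unit disk, $\mathbf T$ its boundary and $m$ the normalized arc length on $\mathbf T$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbf T)$ and identify functions in the Hardy space $H^p$ with their boundary values. By the theorem of M.~Riesz, every $f\in L^p(\mathbf T)$, $1<p<\infty$, can be written uniquely as
\[
f=F+\overline G,\qquad F,G\in H^p,\quad G(0)=0 .
\]
Its analytic and co-analytic projections are $P_+f=F$ and $P_-f=\overline G$.

Hollenbeck and Verbitsky \cite{HV1} proved that the norm of $P_+$ is $1/\sin\frac\pi p$. In \cite{HV2} they asked for the least constant $C_{s,p}$ in
\begin{equation}\label{main}
\big\|(|P_+f|^s+|P_-f|^s)^{\frac1s}\big\|_p\le C_{s,p}\|f\|_p,\qquad 1<p<\infty,\quad 0<s<\infty .
\end{equation}
Powers of $\frac{1+\zeta}{1-\zeta}$ give the lower bound
\[
C_{s,p}\ge M_{s,p}:=\max_{0\le r\le1}\frac{(1+r^s)^{1/s}}{\big(1+r^2-2r|\cos\frac\pi p|\big)^{1/2}},
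\]
see \cite[Section 2]{MM}. For $s\le s_c:=\max\{\sec^2\frac\pi{2p},\csc^2\frac\pi{2p}\}$ the maximum is attained at $r=1$, so that $M_{s,p}=2^{\frac1s-1}\sqrt{s_c}$. The Hollenbeck--Verbitsky conjecture states that $C_{s,p}=M_{s,p}$ for $0<s<s_c$.

Kalaj \cite{Ka} proved this for $s=2$. Melentijevi\'c and Markovi\'c \cite{MM} proved it for $p\ge2$, $s\le p$, for $p\le\frac54$, $s\le4$, and for $\frac54<p<2$, $s\le2$. They also showed that $C_{s,p}\to1/\sin\frac\pi p$ as $s\to\infty$. Melentijevi\'c \cite{Me1} then obtained $C_{s,p}=M_{s,p}$ for $p\ge2$ and all $s$, and for $p\le\frac43$ and $s\le s_c$. Jaguzovi\'c \cite{Ja} added the range $\frac43<p<2$, $s\le\frac p{p-1}$. Weighted versions of the case $s=2$ are settled in \cite{GKV,KG}. Two regions were left open: $\frac43<p<2$ with $s>\frac p{p-1}$, and $1<p\le\frac43$ with $s>s_c$.

Our first result covers all exponents. For $0\le t\le\pi$ put
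\[
v_p(t)=\begin{cases}\cos\frac{pt}2,&1<p\le2,\\[2pt]
-\cos\big(\min\{\pi,\frac p2(\pi-t)\}\big),&2<p<\infty.\end{cases}
\]

\begin{theorem}\label{T1}
For all $1<p<\infty$ and $0<s<\infty$,
\[
C_{s,p}^p=\min_{b\ge0}\ \sup_{0\le r\le1,\ 0\le t<\pi}\ \frac{(1+r^s)^{p/s}+b\,r^{p/2}v_p(t)}{(1+r^2+2r\cos t)^{p/2}} .
\]
\end{theorem}

The next two theorems compare this value with $M_{s,p}$.

\begin{theorem}\label{T2}
We have $C_{s,p}=M_{s,p}$ if $1<p\le\frac43$ and $s>0$, and also if $\frac43<p<2$ and $s\ge300$.
\end{theorem}

\begin{theorem}\label{T3}
For every $\frac43<p<2$ there are numbers $s_-$ and $s_+$ with
\[
\frac p{p-1}<s_-<\sec^2\frac\pi{2p}<s_+
\]
such that $C_{s,p}=M_{s,p}$ for $0<s\le s_-$, while $C_{s,p}>M_{s,p}$ for $s_-<s<s_+$.
\end{theorem}

Together with the theorem of \cite{Me1} for $p\ge2$, this decides the conjecture for each $p$.

\begin{corollary}
The Hollenbeck--Verbitsky conjecture holds for a given $p$ if and only if $p\notin(\frac43,2)$. For these $p$ we have $C_{s,p}=M_{s,p}$ for every $s>0$.
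\end{corollary}

Where $C_{s,p}>M_{s,p}$, we have no simpler expression for the constant than Theorem \ref{T1}. We have not determined whether, for fixed $p$, the set of such $s$ is an interval. The bound $300$ is crude; its purpose is to show that this set is bounded uniformly in $p$.

The upper bound in Theorem \ref{T1} is the method of plurisubharmonic minorants of \cite{HV1,HV2}, with minorants that go back to Pichorides \cite{Pi} and Verbitsky \cite{Ve}. It was known that the resulting pointwise inequality does not always give $M_{s,p}$ when $p<2$. Melentijevi\'c pointed out limits of the method (see \cite{Me1} and the introduction of \cite{Me2}). Jaguzovi\'c \cite{Ja} observed that the inequality fails for $p=\frac32$, $s=4$, while still expecting the conjecture to be true. The main new point here is that the standard minorant loses nothing, so any such failure produces a counterexample.

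That some minorant must exist is a general principle due to Cole, see \cite{Ga}. That it may be taken to depend only on the product of the two variables is in the spirit of Kiselman's minimum principle \cite{Ki}. We use neither result and construct the test functions explicitly. The minimization over the angle in Lemma \ref{LR} is also carried out by Kalaj and Gjokaj \cite{KG}, who apply it to the weighted case $s=2$.

Throughout the paper $q=\frac p2$ and $\tau=\frac\pi p$, so that $q\tau=\frac\pi2$.

\section{Lower estimates: a new family of test functions}

Call a continuous function $\Psi:\mathbf C^2\to\mathbf R$ \emph{admissible} if it is positively homogeneous of degree $p$, depends only on $|z|$, $|w|$ and $\re(zw)$, and is nondecreasing in $\re(zw)$. For $zw\ne0$ we can then write
\[
\Psi(z,w)=|zw|^q\,\psi\big(\log|z/w|,\,|\arg zw|\big),
\]
where $\psi(y,t)$ is continuous on $\mathbf R\times[0,\pi]$ and nonincreasing in $t$. We study the property
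\begin{equation}\label{pos}
\int_{\mathbf T}\Psi(F,G)\,dm\ge0\qquad\text{for all } F,G\in H^p\text{ with }G(0)=0 .
\end{equation}

For the classical test functions, $|F/G|$ and $|\arg FG|$ are asymptotically constant on $\mathbf T$. For ours, each of them takes two values.

\begin{lemma}\label{Ltest}
Let $\Psi$ be admissible and satisfy \eqref{pos}. If $0<\alpha<\tau<\beta<\min\{\pi,2\tau\}$ and $y_1,y_2\in\mathbf R$, then
\begin{align}
|\cos q\beta|\,\psi(y_1,\alpha)+\cos q\alpha\ \psi(y_2,\beta)&\ge0,\label{two1}\\
|\cos q\beta|\,\psi(y_1,\pi-\alpha)+\cos q\alpha\ \psi(y_2,\pi-\beta)&\ge0.\label{two2}
\end{align}
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ and $\zeta\in\mathbf U$ put
\[
\omega=\varepsilon\,\frac{1+\zeta}{1-\zeta},\qquad L(\zeta)=\frac{2\beta}\pi\log\omega-\frac{\beta-\alpha}\pi\log(1+\omega^2).
\]
The principal logarithms are analytic, since $\re\omega>0$. On $\mathbf T$ we have $\omega=i\xi$ with $\xi$ real, and
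\[
dm=\frac{\varepsilon\,d\xi}{\pi(\varepsilon^2+\xi^2)},\qquad |e^{qL}|=|\xi|^{\frac\beta\tau}|1-\xi^2|^{-\frac{\beta-\alpha}{2\tau}} .
\]
Moreover, $|\operatorname{Im}L|=\alpha$ on the arc $I_1=\{|\xi|>1\}$ and $|\operatorname{Im}L|=\beta$ on the arc $I_2=\{|\xi|<1\}$.

The function $e^{qL}$ is unbounded only near the three points where $\omega=\infty$ or $\omega=\pm i$. There it has power singularities of orders $\frac\alpha\tau<1$ and $\frac{\beta-\alpha}{2\tau}<1$. Hence $e^{qL}\in H^1$. Let $m_j=\int_{I_j}|e^{qL}|\,dm$. By monotone convergence, as $\varepsilon\to0$,
\[
\frac{m_j}\varepsilon\to\mu_j:=\frac1\pi\int|\xi|^{\frac\beta\tau-2}|1-\xi^2|^{-\frac{\beta-\alpha}{2\tau}}\,d\xi ,
\]
where the integral is over $|\xi|>1$ for $j=1$ and over $|\xi|<1$ for $j=2$. Both integrals are finite and positive, because $\alpha<\tau<\beta$. The mean value property gives
\[
m_1\cos q\alpha+m_2\cos q\beta=e^{qL(0)}=O(\varepsilon^{\beta/\tau})=o(\varepsilon).
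\]
As $\cos q\beta<0$, we conclude that
\begin{equation}\label{ratio}
\mu_1\cos q\alpha=\mu_2|\cos q\beta| .
\end{equation}

Let $h$ be an analytic function whose real part is the Poisson integral of the step function equal to $y_j$ on $I_j$. Set
\[
F=e^{(L+h)/2},\qquad G=e^{(L-h)/2}.
\]
Then $FG=e^L$, and $\log|F/G|=y_j$ on $I_j$, so
\[
\int_{\mathbf T}\Psi(F,G)\,dm=m_1\psi(y_1,\alpha)+m_2\psi(y_2,\beta).
\]
Since $\re h$ is bounded independently of $\varepsilon$, we have $F,G\in H^p$, $\|F\|_p^p+\|G\|_p^p=O(\varepsilon)$ and $|G(0)|^p=o(\varepsilon)$. By continuity and homogeneity, for each $\delta>0$ there is $A_\delta$ such that
\[
|\Psi(z,w-a)-\Psi(z,w)|\le\delta(|z|^p+|w|^p)+A_\delta|a|^p\qquad(z,w,a\in\mathbf C).
\]
Thus replacing $G$ by $G-G(0)$ changes the last integral by $o(\varepsilon)$. Apply \eqref{pos} to $F$ and $G-G(0)$, divide by $\varepsilon$ and let $\varepsilon\to0$. We get $\mu_1\psi(y_1,\alpha)+\mu_2\psi(y_2,\beta)\ge0$, which is \eqref{two1} in view of \eqref{ratio}. The same argument with $-G$ in place of $G$ gives \eqref{two2}.
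\end{proof}

\section{The minimax formula and the proof of Theorem \ref{T1}}

Define $E_p(re^{it})=r^qv_p(|t|)$ for $r\ge0$, $|t|\le\pi$. This function is subharmonic in $\mathbf C$. Indeed, the periodic extension $v$ of $v_p(|t|)$ satisfies $v''+q^2v\ge0$ as a distribution. For $p<2$ there is equality except at $t=\pi$, where $v'$ jumps upwards. For $p\ge2$ the function $v$ is $C^1$ and $v''+q^2v$ equals $0$ or $q^2$. The origin is removable, since $E_p$ is continuous.

\begin{theorem}\label{Tgen}
Let $1<p<\infty$. An admissible function $\Psi$ satisfies \eqref{pos} if and only if there is $b\ge0$ such that
\begin{equation}\label{minor}
\Psi(z,w)\ge b\,E_p(zw)\qquad\text{for all }z,w\in\mathbf C .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{minor}. The function $E_p(FG)$ is subharmonic in $\mathbf U$ and vanishes at $0$. Hence the mean of $\Psi(F,G)$ over each circle $|\zeta|=r<1$ is nonnegative. The dilates of $F$ and $G$ converge in $L^p$, so \eqref{pos} follows as $r\to1$.

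Conversely, assume \eqref{pos}. Let $I=(0,\pi)$ and $t_0=\tau$ if $p\le2$, and let $I=(\pi-2\tau,\pi)$ and $t_0=\pi-\tau$ if $p>2$. The function $v_p$ is positive to the left of $t_0$ and negative to the right. Inequality \eqref{two1} for $p\le2$, and inequality \eqref{two2} for $p>2$, say that
\[
\frac{\psi(y',t')}{v_p(t')}\le\frac{\psi(y,t)}{v_p(t)}\qquad\text{whenever }t,t'\in I,\quad t<t_0<t',\quad y,y'\in\mathbf R .
\]
Let $b$ be the infimum of the right-hand side. It is finite, and $\psi\ge bv_p$ for $t\in I\setminus\{t_0\}$. By continuity this holds on the closure of $I$.

In particular $\psi(y,t_0)\ge0$. Since $\psi$ is nonincreasing in $t$, we get $\psi\ge0$ for $t\le t_0$, and therefore $b\ge0$. If $p>2$ and $t<\pi-2\tau$, then $\psi(y,t)\ge\psi(y,\pi-2\tau)\ge b=bv_p(t)$. This proves \eqref{minor} for $zw\ne0$, and the remaining points follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
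For $C>0$ the function
\[
\Psi(z,w)=C^p|z+\overline w|^p-(|z|^s+|w|^s)^{p/s}
\]
is admissible, and it satisfies \eqref{pos} exactly when $C\ge C_{s,p}$. By symmetry, homogeneity and continuity, it suffices to test \eqref{minor} at $z=1$, $w=re^{it}$ with $0\le r\le1$, $0\le t<\pi$. So $C\ge C_{s,p}$ if and only if, for some $b\ge0$ and all such $r,t$,
\[
(1+r^s)^{p/s}+b\,r^qv_p(t)\le C^p(1+r^2+2r\cos t)^q .
\]
This is the assertion.
\end{proof}

Taking $t=t_0$ in Theorem \ref{T1} recovers $C_{s,p}\ge M_{s,p}$.

\begin{remark}\label{Rmeans}
For $s<s'$ we have $C_{s',p}\le C_{s,p}\le2^{\frac1s-\frac1{s'}}C_{s',p}$, and likewise for $M_{s,p}$. So both constants are continuous in $s$. Also, as noted in \cite{MM}, if $C_{s',p}=M_{s',p}$ for some $s'\le s_c$, then $C_{s,p}=M_{s,p}$ for all $s<s'$.
\end{remark}

\section{Reduction to one variable for $1<p<2$}

In this section and the next two, $1<p<2$ and $s>2$. We put
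\[
\kappa=1-q,\qquad c=-\cos\tau=\sin\kappa\tau,\qquad\sigma=\frac s2,\qquad\phi(u)=\frac{u(1+u)}{3(1-u)} .
\]
Thus $0<\kappa<\frac12$ and $s_c=\frac2{1-c}>2$.

\subsection{The radial variable}
For $x=\cosh y$, $y\ge0$, define
\[
n(x)=(\cosh\sigma y)^{q/\sigma},\qquad\gamma(x)=\frac{\sinh(\sigma-1)y}{\sinh\sigma y}=x-\sinh y\coth\sigma y .
\]
These functions are smooth on $[1,\infty)$, being even and analytic in $y$. We have $\gamma(1)=1-\frac2s$, $\gamma(\infty)=0$ and
\begin{equation}\label{logn}
\frac{n'}n=\frac q{x-\gamma}.
\end{equation}
The following lemma is proved in Section \ref{Sineq}.

\begin{lemma}\label{LH}
For $x>1$ we have $x<\frac12(\gamma+\gamma^{-1})$ and
\[
-\gamma'(x)=\frac{(1-\gamma^2)J}{2(x^2-1)},\qquad\text{where}\quad J=1-\frac{(s-1)\sinh^2y}{(1-\gamma^2)\sinh^2\sigma y}>0 .
\]
Moreover, $-\gamma'(1)=\phi(\gamma(1))$, and $-\gamma'(x)>\phi(\gamma(x))$ whenever $x>1$ and $\gamma(x)\ge\frac12$.
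\end{lemma}

By \eqref{logn}, the derivative of $(x-c)^q/n(x)$ has the sign of $c-\gamma$, and $\gamma$ is strictly decreasing. So this quotient attains its minimum $K$ at a unique point $x_0$. If $s\le s_c$, then $x_0=1$. If $s>s_c$, then $x_0>1$ and $\gamma(x_0)=c$.

With $r=e^{-y}$ we have $1+r^2+2r\cos t=2r(x+\cos t)$ and $(1+r^s)^{p/s}=2^{p/s}r^qn(x)$. In particular $M_{s,p}^p=2^{p/s-q}/K$. By Theorem \ref{T1}, $C_{s,p}=M_{s,p}$ if and only if for some $D\ge0$
\begin{equation}\label{elem}
(x+\cos t)^q-D\cos qt\ge Kn(x)\qquad(x\ge1,\ 0\le t\le\pi).
\end{equation}
At $(x_0,\tau)$ the two sides are equal for every $D$, so the $t$-derivative of the left side must vanish there. The only possible value is therefore
\begin{equation}\label{D}
D=(x_0-c)^{-\kappa}\sin\tau ,
\end{equation}
which we fix from now on.

\subsection{The angular variable}
For $0<t<\pi$ let
\[
g(t)=\frac{\sin\kappa t}{\sin qt}=\sin t\cot qt-\cos t .
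\]
Since $u\cot u$ decreases on $(0,\pi)$, we have $g'/g=\kappa\cot\kappa t-q\cot qt>0$. Thus $g$ increases from $\kappa/q$ to $1$, and $g(\tau)=c$. Put
\[
\lambda(t)=q\cot qt-\cot t=\frac{qg-\kappa\cos t}{\sin t}>0,\qquad B(t)=\frac{\kappa\sin t}\lambda-\cos t=\frac{\kappa-qg\cos t}{qg-\kappa\cos t}.
\]
Direct computation gives
\begin{equation}\label{gB}
g'=\lambda(B-g),\qquad 1-B=\frac{(qg-\kappa)(1+\cos t)}{qg-\kappa\cos t}.
\end{equation}
Hence $g<B<1$. The next lemma is also proved in Section \ref{Sineq}.

\begin{lemma}\label{LT}
Let $\Theta(t)=\kappa\,\dfrac{B-g}{1-B}$.
\begin{enumerate}
\item[(a)] If $1<p\le\frac43$, then $\Theta(t)\le\phi(g(t))$ for $0<t<\pi$.
\item[(b)] If $\frac43<p<2$, then $\Theta(\tau)>\phi(c)$.
\end{enumerate}
\end{lemma}

Let $R(x)$ be the minimum of the left side of \eqref{elem} over $t\in[0,\pi]$.

\begin{lemma}\label{LR}
The function $R$ is positive and $C^1$ on $[1,\infty)$, and $R(x_0)=Kn(x_0)$. Write $R'/R=q/(x-\Gamma(x))$. There is $x_*>x_0$ with the following properties.
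\begin{enumerate}
\item[(a)] For $1\le x<x_*$ the minimum is attained at a point $t=t(x)\in(0,\pi)$, with $t(x_0)=\tau$, and at this point
\begin{equation}\label{stat}
\frac{\sin t}{\sin qt}=D(x+\cos t)^\kappa,\qquad\Gamma(x)=g(t),\qquad\Gamma'(x)=-\kappa\,\frac{B(t)-g(t)}{x-B(t)} .
\end{equation}
\item[(b)] On $[x_*,\infty)$ the function $\Gamma$ is increasing, and $\Gamma(x_*)=\kappa/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(0,\pi)$ the $t$-derivative of the left side of \eqref{elem} has the sign of $x-\chi(t)$, where
\[
\chi(t)=\Big(\frac{\sin t}{D\sin qt}\Big)^{1/\kappa}-\cos t,\qquad\chi'=-\frac\lambda\kappa(\chi-B).
\]
Since $B<1$, we have $\chi'<0$ wherever $\chi\ge1$. Also $\chi(\tau)=x_0\ge1$ by \eqref{D}, and $\chi(t)<1$ for $t$ slightly less than $\pi$, because $1/\kappa>2$. So there is $t_*\in[\tau,\pi)$ such that $\chi$ decreases on $(0,t_*]$ from $x_*:=(qD)^{-1/\kappa}-1$ to $1$, while $\chi<1$ on $(t_*,\pi)$.

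The minimum is therefore attained at $t(x)=\chi^{-1}(x)$ if $x<x_*$, and at $t(x)=0$ if $x\ge x_*$. In both cases $R'=q(x+\cos t(x))^{-\kappa}$, which is positive and continuous. For $x<x_*$ the equation $\chi(t)=x$ is the first identity in \eqref{stat}, and it gives
\[
R=(x+\cos t)^{-\kappa}(x+\cos t-\sin t\cot qt)=(x+\cos t)^{-\kappa}(x-g(t))>0 .
\]
Hence $\Gamma=g(t)$, $\Gamma'=g'/\chi'$ and $R(x_0)=(x_0-c)^q=Kn(x_0)$. For $x\ge x_*$ we have $R=(x+1)^q-D$, so $\Gamma=D(x+1)^\kappa-1$, which gives (b).
\end{proof}

Set $W=\Gamma-\gamma$. By \eqref{logn}, $(R/n)'$ has the sign of $W$. Our reduction can now be stated as follows:
\begin{equation}\label{crit}
C_{s,p}=M_{s,p}\iff R/n\text{ attains its minimum over }[1,\infty)\text{ at }x_0 .
\end{equation}

\begin{lemma}\label{Lcross}
Let $s>s_c$. Suppose that at every zero $x\in(1,x_*)$ of $W$ we have, with $B$ and $g$ evaluated at $t(x)$,
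\begin{equation}\label{good}
-\gamma'(x)(x-B)>\kappa(B-g).
\end{equation}
Then $C_{s,p}=M_{s,p}$.
\end{lemma}

\begin{proof}
By \eqref{stat}, condition \eqref{good} means that $W'(x)>0$. So $W$ has at most one zero in $(1,x_*)$, and $x_0$ is such a zero. Thus $W<0$ on $(1,x_0)$ and $W>0$ on $(x_0,x_*)$. On $[x_*,\infty)$ the function $W$ increases. Now apply \eqref{crit}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{The case $1<p\le\frac43$}
Let $s>s_c$, and let $x\in(1,x_*)$ be a zero of $W$. There $\gamma=g>\kappa/q\ge\frac12$. Lemmas \ref{LH} and \ref{LT}(a) give
\[
-\gamma'(x)(x-B)>\phi(g)(1-B)\ge\kappa(B-g).
\]
So $C_{s,p}=M_{s,p}$ for all $s>s_c$, by Lemma \ref{Lcross}. Remark \ref{Rmeans} extends the equality to $s=s_c$ and then to $s<s_c$. This proves the first part of Theorem \ref{T2}.

\subsection{The case $\frac43<p<2$, $s\ge300$}
Now $\kappa<\frac13$, $d:=p-1=1-2\kappa>\frac13$ and $s_c<7$. Concavity of the sine gives
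\begin{equation}\label{cbounds}
\frac{\sqrt2\,\kappa}q\le c=\sin\frac{\pi\kappa}{2q}<\frac1{\sqrt2}<\sin\tau,\qquad\sin\pi\kappa\ge\frac{3\sqrt3}2\,\kappa .
\end{equation}
Let $x\in(1,x_*)$ be a zero of $W$ and let $t=t(x)$, so that $\gamma=g$. We verify \eqref{good} in three steps.

\emph{Step 1: $g\le\frac{19}{20}$.} If $t\le\tau$, then $g\le c$ and there is nothing to prove. Let $t>\tau$ and $\ell=\sin t/\sin qt$. Then $\sin qt\ge\sin\pi\kappa$, so
\[
x+\cos t\ge\tfrac12\sin^2t\ge\tfrac12\ell^2\sin^2\pi\kappa .
\]
Lemma \ref{LH} gives $x_0-c\le\frac{\sin^2\tau}{2c}$, whence $D\ge(2c)^\kappa\sin^d\tau$. Inserting both bounds in the first identity of \eqref{stat}, we find $\ell\ge\sin\tau\,(c\sin^2\pi\kappa)^{\kappa/d}$. By \eqref{cbounds}, $c\sin^2\pi\kappa\ge(2\kappa)^3$. Also $(2\kappa)^{2\kappa}=(1-d)^{1-d}\ge e^{-d}$. Thus $\ell\ge e^{-3/2}/\sqrt2$, and
\[
1-g=\ell\,\frac{\sin(dt/2)}{\sin(t/2)}\ge d\,\ell\ge\frac{e^{-3/2}}{3\sqrt2}>\frac1{20}.
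\]

\emph{Step 2: $J>0.99$.} Since $\coth u\le1+\frac1u$,
\[
\frac1{20}\le-\log\gamma=\int_{(\sigma-1)y}^{\sigma y}\coth u\,du\le y+\frac2{s-2}.
\]
Using $\sinh\sigma y\ge e^{(\sigma-1)y}\sinh y$ and $1-\gamma^2>\frac1{11}$, we obtain, for $s\ge300$,
\[
1-J\le11(s-1)e^{-(s-2)y}\le11(s-1)e^{2-\frac{s-2}{20}}<0.01 .
\]

\emph{Step 3.} By Lemma \ref{LH}, $x+1<\frac{(1+g)^2}{2g}$, so
\[
-\gamma'(x)(x-B)>\frac{(1-g^2)J}{2(x+1)}>\frac{Jg(1-g)}{1+g}.
\]
As $B-g\le B(1-g)$, it is enough to show that $\frac{Jg}{1+g}\ge\kappa B$.

If $t\ge\tau$, then $\frac g{1+g}\ge\frac c{1+c}\ge\frac{\sqrt2\kappa}{q+\sqrt2\kappa}>1.2\,\kappa$, and we are done because $B<1$.

If $t<\tau$, we use $\frac g{1+g}>\kappa$ and show that $B<0.98$. The power series of $1-u\cot u=\frac{u^2}3+\dots$ has nonnegative coefficients. Integrating $g'/g$ therefore gives $\log\frac{qg}\kappa\ge\frac{(q^2-\kappa^2)t^2}6\ge\frac{t^2}{18}$. So $\mu:=\frac{qg}\kappa-1\ge\frac{1-\cos t}9$, and by \eqref{gB}
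\[
1-B=\frac{\mu(1+\cos t)}{\mu+1-\cos t}\ge\frac{1+\cos t}{10}>\frac{1-c}{10}>0.02 .
\]
Lemma \ref{Lcross} now completes the proof of Theorem \ref{T2}.\qed

\subsection{The case $\frac43<p<2$, $s$ near $s_c$}
We prove Theorem \ref{T3}. For $2<s\le s_c$ we have $x_0=1$, so $D$, $x_*$ and $\Gamma$ do not depend on $s$, and $t(1)=\tau$.

Let $s=s_c$. Then $\gamma(1)=c=\Gamma(1)$, that is, $W(1)=0$. By \eqref{stat} and Lemmas \ref{LH} and \ref{LT}(b),
\[
W'(1)=\phi(c)-\Theta(\tau)<0 .
\]
So $R/n$ strictly decreases immediately to the right of $x_0=1$, and \eqref{crit} gives $C_{s_c,p}>M_{s_c,p}$. By continuity, the strict inequality holds for all $s$ in a neighbourhood of $s_c$.

Next let $s=\frac p{p-1}$. Then $\gamma(1)=\kappa/q<c$, so $2<s<s_c$. We have $W(1)>0$, and $\Gamma\ge\kappa/q>\gamma$ for $x>1$. Thus $W>0$ on the compact interval $[1,x_*]$, and this remains true when $s$ is increased slightly. Since $W$ increases on $[x_*,\infty)$, criterion \eqref{crit} gives $C_{s,p}=M_{s,p}$ for some $s>\frac p{p-1}$.

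By Remark \ref{Rmeans}, the set of $s\le s_c$ with $C_{s,p}=M_{s,p}$ is an interval $(0,s_-]$. We have just shown that $\frac p{p-1}<s_-<s_c$.\qed

\begin{remark}
For $p=\frac32$ and $s=s_c=4$, the example of \cite{Ja} is the point $x=\frac54$, $t=\frac\pi2$. There the left side of \eqref{elem} is $0.7880\ldots$ and the right side is $0.7888\ldots$. With Theorem \ref{T1}, this computation alone gives $C_{4,3/2}>2^{1/4}$ and, by continuity, disproves the conjecture for $p=\frac32$.
\end{remark}

\section{Proofs of the inequalities from Lemmas \ref{LH} and \ref{LT}}\label{Sineq}

\begin{proof}[Proof of Lemma \ref{LH}]
Let $x>1$ and $X=\frac12(\gamma+\gamma^{-1})$; note that $0<\gamma<1$. From $x-\gamma=\sinh y\coth\sigma y$ we get
\[
2\gamma(X-x)=1-2x\gamma+\gamma^2=\frac{\sinh^2y}{\sinh^2\sigma y},\qquad\frac{e^y-\gamma}{1-\gamma e^y}=e^{(s-1)y}.
\]
In particular $x<X$. Differentiation gives
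\[
-(x^2-1)\gamma'=1-x\gamma-\sigma(1-2x\gamma+\gamma^2)=\tfrac12(1-\gamma^2)J .
\]
Keeping $\gamma=\gamma(x)$ fixed under the integral sign, we have
\[
(s-1)y=\log\frac{e^y-\gamma}{1-\gamma e^y}=\int_0^y\frac{(1-\gamma^2)\,du}{2\gamma(X-\cosh u)} .
\]
Consequently
\[
J=1-\int_0^1\frac{X-x}{X-\cosh\theta y}\,d\theta=\int_0^1\frac{x-\cosh\theta y}{X-\cosh\theta y}\,d\theta>0 .
\]

Write $h=x-1$ and $u_\theta=\cosh\theta y-1$. Since $\phi(\gamma)=\frac{1-\gamma^2}{6(X-1)}$,
\[
\frac{-\gamma'}{\phi(\gamma)}=\frac3{h(h+2)}\int_0^1\frac{h-u_\theta}{1-u_\theta/(X-1)}\,d\theta .
\]
We have $\frac12\theta^2y^2\le u_\theta\le\theta^2h$. As $x\to1$, the right side tends to $\frac32\int_0^1(1-\theta^2)\,d\theta=1$, which gives the value of $\gamma'(1)$.

If $\gamma\ge\frac12$, then $X-1\le\frac14$, and the integrand is at least
\[
(h-u_\theta)(1+4u_\theta)\ge h(1-\theta^2)(1+2\theta^2y^2).
\]
Hence $-\gamma'/\phi(\gamma)\ge(2+\frac45y^2)/(2+h)$. This exceeds $1$, because $x<\frac54$ implies $h\le\frac12y^2\cosh y<\frac58y^2$.
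\end{proof}

\begin{proof}[Proof of Lemma \ref{LT}]
From the formulas for $B$ and $1-B$,
\begin{equation}\label{Theta}
\Theta=\kappa\,\frac{(1-g)(\kappa+qg)-(q-\kappa)g(1+\cos t)}{(qg-\kappa)(1+\cos t)} .
\end{equation}

(a) Let $k=\frac1{p-1}\ge3$ and $t=2k\theta$, where $0<\theta<\frac\pi{2k}$. Then $qt=(k+1)\theta$ and $\kappa t=(k-1)\theta$. With $z=\tan\theta$ and $\rho=z/\tan k\theta$ we have
\[
g=\frac{1-\rho}{1+\rho},\quad qg-\kappa=\frac{1-k\rho}{k(1+\rho)}>0,\quad\kappa+qg=\frac{k-\rho}{k(1+\rho)},\quad\frac2{1+\cos t}=1+\frac{z^2}{\rho^2}.
\]
Substitution in \eqref{Theta} gives
\[
\Theta=\frac{\kappa(Y-\rho)}{\rho(1+\rho)},\qquad\phi(g)=\frac{1-\rho}{3\rho(1+\rho)},\qquad\text{where}\quad Y=\frac{z^2(k-\rho)}{1-k\rho}.
\]
So we must show that $(1-3\kappa Y)+(3\kappa-1)\rho\ge0$. Here $\kappa=\frac{k-1}{2k}\ge\frac13$. Also $9\kappa\le k$, since $(2k-3)(k-3)\ge0$. It is therefore enough to prove $Y\le\frac3k$, which is the same as $k\rho(3-z^2)\le3-k^2z^2$.

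By convexity of the tangent, $kz<3\tan\frac\pi6=\sqrt3$. Thus the last inequality reads
\[
V:=\frac{kz(3-z^2)}{3-k^2z^2}\le\tan k\theta .
\]
With $P=(1+z^2)\big(9+3(k^2-3)z^2+k^2z^4\big)>0$, one computes
\[
\frac d{d\theta}\arctan V=\frac{kP}{P+(k^2-1)(k^2-9)z^4}\le k .
\]
Since $V=0$ at $\theta=0$, we get $\arctan V\le k\theta$, as required.

(b) At $t=\tau$ we have $g=c=-\cos t$, and \eqref{Theta} becomes $\Theta(\tau)=\frac{\kappa^2(1+c)}{qc-\kappa}$. So the claim is $3\kappa^2(1-c)>c(qc-\kappa)$. Put $a=\kappa/q\in(0,\frac12)$. Then
\[
c=\sin\frac{\pi a}2,\qquad\nu:=\frac ca=\int_0^{\pi/2}\cos au\,du ,
\]
and the claim becomes
\[
A(a):=3(1-c)-(1+a)\nu(\nu-1)>0 .
\]
At $a=\frac12$ we have $c=1/\sqrt2$ and $\nu=\sqrt2$, so $A(\frac12)=0$. On $(0,\frac12]$ we have $c'>1$, $1<\nu<\frac\pi2$ and $|\nu'|\le\int_0^{\pi/2}au^2\,du\le\frac{\pi^3}{48}$. Therefore
\[
A'=-3c'-\nu(\nu-1)-(1+a)(2\nu-1)\nu'<-3+\frac32(\pi-1)\frac{\pi^3}{48}<0 ,
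\]
and $A>0$ on $(0,\frac12)$.
\end{proof}

\section{On reverse and vector-valued inequalities}

Theorem \ref{Tgen} applies equally to weighted $\ell^s$ norms, and to any other continuous homogeneous function of $|P_+f|$ and $|P_-f|$. It also covers the reverse of \eqref{main}. There the best constant was known for $s\le1$ and for $s\ge\min\{p,\frac p{p-1}\}$, see \cite{Ka,Me2,Ja}.

\begin{corollary}
For all $1<p<\infty$ and $s>0$, the least constant in
\[
\|f\|_p\le B_{s,p}\big\|(|P_+f|^s+|P_-f|^s)^{\frac1s}\big\|_p
\]
is given by
\[
B_{s,p}^p=\min_{b\ge0}\ \max_{0\le r\le1,\ 0\le t\le\pi}\ \frac{(1+r^2-2r\cos t)^{p/2}+b\,r^{p/2}v_p(t)}{(1+r^s)^{p/s}} .
\]
\end{corollary}

\begin{proof}
Write $f=F-\overline G$, and apply Theorem \ref{Tgen} to the admissible function $C^p(|z|^s+|w|^s)^{p/s}-|z-\overline w|^p$.
\end{proof}

Vector-valued versions of \eqref{main} are discussed in \cite{MM}. A standard averaging argument gives them for all exponents.

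\begin{corollary}
For all $1<p<\infty$ and $s>0$, inequality \eqref{main} holds with the same constant $C_{s,p}$ for functions $f:\mathbf T\to\mathbf C^N$, where $|\cdot|$ is the Euclidean norm.
\end{corollary}

\begin{proof}
Let $s\ge p$. Apply \eqref{main} to $\langle f,\eta\rangle$, raise it to the power $p$ and average over unit vectors $\eta\in\mathbf C^N$. The average of $|\langle a,\eta\rangle|^p$ is a fixed multiple of $|a|^p$. The function $(u^{s/p}+v^{s/p})^{p/s}$ is convex for $u,v\ge0$, so Jensen's inequality gives the claim.

For $s<p$ we have $C_{s,p}=2^{\frac1s-\frac1p}C_{p,p}$. This follows from Theorems \ref{T2} and \ref{T3} if $p<2$, and from \cite[Theorem 1.1]{MM} if $p\ge2$. The claim then follows from the case $s=p$ and the inequality between power means.
\end{proof}

\end{document}
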